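\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{definition}[1][Definition:]{\begin{trivlist}\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark:]{\begin{trivlist}\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\bigS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Free groups are not algebraically recurrent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short geometric proof is given that the tail of a simple random walk on a free group eventually generates a proper subsemigroup, recovering a theorem of Benjamini, Finucane and Tessera and extending it from rank at least five to rank at least two.
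\end{abstract}

\section{Introduction}

Fix a probability measure $\mu$ on a countable group $G$. The {\em $\mu$-random walk} is the sequence of products $X_n=\zeta_1\cdots\zeta_n$ of independent steps $\zeta_i$ with law $\mu$. Write $\bigS_n$ for the semigroup of all nonempty finite products of the elements $X_m$, $m\geq n$. Benjamini, Finucane and Tessera \cite{BFT} introduced the following notion.

\begin{definition}
The pair $(G,\mu)$ is {\em algebraically recurrent} (AR) when $\Pr(\bigS_n=G)=1$ for every $n$. The group $G$ is AR when this holds for each symmetric $\mu$ whose support generates $G$.
\end{definition}

Torsion groups and finitely generated nilpotent groups are AR \cite{BFT}. The hardest theorem of \cite{BFT} (Theorem 5 in the arXiv version) shows that the property can fail: simple random walk on the free group $F_d$ is not AR for $d>4$. Its proof bounds the number of possible length $r$ prefixes of elements of $\bigS_n$ by $4^r$, and then controls cancellation in products by a union bound and an induction. The restriction on $d$ comes from the union bound. The authors ask for a more geometric proof and leave the small ranks open. We know of no other proof in the literature.

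In this note we give such a proof, valid for all $d\geq 2$. The walk converges to an infinite reduced word. We let $F_d$ act on the real line by increasing maps, chosen so that reading this word carries $0$ to $1,2,3,\ldots$ in turn. For large $n$ the element $X_n$ then moves $0$ to the right, and the elements that move $0$ to the right form a proper subsemigroup. No counting is involved, and the only probabilistic input is the strong law of large numbers.

Both ingredients have classical origins. Convergence of the walk to an infinite word goes back to Dynkin and Malyutov \cite{DM}. Reading partial bijections off a finite reduced word and extending them is the standard proof that free groups are residually finite; order-preserving versions of this device appear in the work of Holland and McCleary \cite{HM} and, e.g., in \cite{N}. The semigroup of elements moving a point to the right is a basic object in the theory of orderable groups \cite{DNR}. What we add is to apply the device to the limit of the walk, while keeping control of how far each generator moves points.

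Section \ref{section:free} contains the whole proof. Section \ref{section:examples} gives two more applications of the same idea, and Section \ref{section:questions} lists some questions that remain.

\section{The free group}\label{section:free}

Let $\mu_d$ be the uniform measure on the $d$ free generators of $F_d$ and their inverses. We identify an element $g\in F_d$ with its reduced word, and write $|g|$ for its length and $e$ for the identity.

\begin{theorem}\label{theorem.free}
Let $d\geq 2$. For the $\mu_d$-random walk on $F_d$, almost surely $e\notin\bigS_n$ for all large $n$. In particular, $(F_d,\mu_d)$ is not AR.
\end{theorem}

The proof rests on one deterministic lemma. Actions are written on the right, so that $t\cdot(gh)=(t\cdot g)\cdot h$.

\begin{lemma}\label{lemma.action}
For every infinite reduced word $s_1s_2\cdots$ there is an action of $F_d$ on $\R$ by increasing bijections such that
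\begin{enumerate}
\item[(a)] $(i-1)\cdot s_i=i$ for all $i\geq 1$;
\item[(b)] $|t\cdot g-t|\leq |g|$ for all $t\in\R$ and $g\in F_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a free generator $a$. In the plane, mark the point $(i-1,i)$ whenever $s_i=a$, and the point $(i,i-1)$ whenever $s_i=a^{-1}$. Both coordinates of the marked points increase strictly with $i$. Indeed, if $(x,y)$ and $(x',y')$ come from indices $i<j$, then
$$x,y\ \leq\ i\ \leq\ j-1\ \leq\ x',y',$$
and either of the equalities $x=x'$, $y=y'$ would force $j=i+1$ and $s_{i+1}=s_i^{-1}$, which is impossible in a reduced word.

Join consecutive marked points by segments. Continue with slope $1$ before the first marked point, and after the last one if there is a last one. If no point is marked, take the diagonal. The result is the graph of an increasing bijection $f_a\colon\R\to\R$. This graph lies in the strip $|y-x|\leq 1$, so $f_a$ and $f_a^{-1}$ move every point by at most $1$.

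Since $F_d$ is free, the formulas $t\cdot a=f_a(t)$ define an action. It satisfies (a) by the choice of the marked points, and (b) by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem.free}]
The length $|X_n|$ is a random walk on the nonnegative integers, reflected at $0$, which elsewhere goes down by one with probability $1/(2d)$ and up by one otherwise. Its drift is $\ell=1-1/d>0$. By the strong law of large numbers, almost surely it is reflected only finitely often and $|X_n|/n\to\ell$. Fix a path with this property; the rest of the argument is deterministic.

Put $k_n=\min_{m\geq n}|X_m|$, so that $k_n/n\to\ell$ as well. A step only appends or erases a final letter, so all the words $X_m$ with $m\geq n$ have the same first $k_n$ letters. Hence there is a single infinite reduced word $s_1s_2\cdots$ such that
$$X_n=s_1\cdots s_{k_n}u_n,\qquad |u_n|=|X_n|-k_n=o(n).$$
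Take the action that Lemma \ref{lemma.action} provides for this word. By (a) and then (b),
\begin{equation}\label{eq.right}
0\cdot X_n\ =\ k_n\cdot u_n\ \geq\ k_n-|u_n|\ =\ \ell n+o(n).
\end{equation}
So for all large $n$, the element $X_n$ belongs to
$$P=\{g\in F_d:\ 0\cdot g>0\}.$$
This set does not contain $e$. It is a semigroup, because the action is increasing: for $g,h\in P$ we have $(0\cdot g)\cdot h>0\cdot h>0$. Therefore $\bigS_n\subset P$, and $e\notin\bigS_n$, for all large $n$.

Finally, the union over $n$ of the events $\{e\notin\bigS_n\}$ has probability one, so one of them has positive probability and $(F_d,\mu_d)$ is not AR.
\end{proof}

\begin{remark}
The elements $s_1\cdots s_ku$ with $|u|<k$, $k\geq 1$, form a horoball in the Cayley tree. Geometrically, the proof says that the walk eventually stays in the horoball centered at its own limit, and that this horoball lies in a semigroup omitting $e$. Alonso, Antol\'in, Brum and Rivas \cite[Section 2]{AABR} showed that the positive cone of a left order on a finitely generated group always contains some horoball. Lemma \ref{lemma.action} goes the other way, from a prescribed horoball to a semigroup containing it.

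It is essential to choose the action after seeing the path. For a deterministic action by increasing bijections with no global fixed point, $0\cdot X_n$ almost surely oscillates between $-\infty$ and $+\infty$ \cite[Proposition 4.2]{DKNP}.
\end{remark}

It is also asked in \cite{BFT} whether $\bigcap_n\bigS_n$ is empty when algebraic recurrence fails. For our walk, the answer can be read off from \eqref{eq.right}.

\begin{corollary}\label{corollary.empty}
In the setting of Theorem \ref{theorem.free}, almost surely $\min\{|g|:g\in\bigS_n\}=\ell n+o(n)$. In particular, $\bigcap_n\bigS_n=\emptyset$.
\end{corollary}

\begin{proof}
The upper bound holds because $X_n\in\bigS_n$. For large $n$, every $g\in\bigS_n$ can be written as $hX_m$ with $m\geq n$ and $h\in P\cup\{e\}$. Then $|g|\geq 0\cdot g\geq 0\cdot X_m$, and \eqref{eq.right} gives the lower bound.
\end{proof}

\section{Further examples of non-AR walks}\label{section:examples}

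\subsection{Measures with a finite first moment}

\begin{theorem}\label{theorem.moment}
Let $d\geq 2$, and let $\mu$ be a symmetric probability measure on $F_d$ with generating support and $\sum_g|g|\mu(g)<\infty$. Then almost surely $e\notin\bigS_n$ for all large $n$.
\end{theorem}

\begin{proof}
By Kingman's subadditive ergodic theorem \cite{Ki}, $|X_n|/n$ converges almost surely to a finite constant $\ell$. Since $F_d$ is nonamenable, Kesten's theorem \cite{Ke} gives $\rho<1$ with $\Pr(X_n=g)\leq\rho^n$ for all $g$ and $n$. Thus $\Pr(|X_n|\leq\varepsilon n)\leq(2d+1)^{\varepsilon n}\rho^n\to0$ for small $\varepsilon>0$, and so $\ell>0$. By the moment assumption and the Borel--Cantelli lemma, $|\zeta_n|/n\to0$ almost surely.

Passing from $X_m$ to $X_{m+1}$ erases at most $|\zeta_{m+1}|$ letters. So if we put
$$k_n=\min_{m\geq n}\ \max\{|X_m|-|\zeta_{m+1}|,\,0\},$$
then once more $k_n/n\to\ell$, and the words $X_m$ with $m\geq n$ share their first $k_n$ letters. From here the proof of Theorem \ref{theorem.free} applies unchanged.
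\end{proof}

Projecting the walk, we obtain the same conclusion for such measures on any finitely generated group that maps onto $F_2$, for instance the fundamental group of a closed orientable surface of genus at least two.

\subsection{An infinitely generated abelian group}

Choosing the semigroup $P$ to suit the path also settles the case of $\oplus_\Z\Z$, left open in \cite{BFT}. We use the known fact that the running maximum of a suitably heavy-tailed i.i.d.\ sequence is eventually attained only once; see \cite{FHTV} for an earlier use of it for random walks on groups.

\begin{theorem}\label{theorem.abelian}
The free abelian group of countably infinite rank is not AR.
\end{theorem}

\begin{proof}
Let $b_1,b_2,\ldots$ be a basis, put $\mu(b_i)=\mu(-b_i)=\frac{1}{2i(i+1)}$, and call $i$ the index of the steps $\pm b_i$. A step has index at least $i$ with probability $1/i$. So the first two steps of index at least $i$ both have index exactly $i$ with probability $(i+1)^{-2}$, and almost surely this happens for only finitely many $i$. The largest index used up to time $n$ tends to infinity almost surely, so for all large $n$ it has been used exactly once by time $n$.

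Let $\sigma_i$ be the sign of the first step of index $i$. Let $P$ be the set of nonzero elements $\sum_j x_jb_j$ whose last nonzero coordinate $x_i$ has sign $\sigma_i$. Then $P$ is a semigroup that omits $0$ and contains $X_n$ for all large $n$.
\end{proof}

\section{Open Questions}\label{section:questions}

Among the problems raised in \cite{BFT}, the following are closest to the results above.
\begin{itemize}
\item {\em Is there a symmetric $\mu$ for which $(F_d,\mu)$ is AR, with $d\geq2$?} By Theorem \ref{theorem.moment} it would have infinite first moment. To rule it out, it would be enough to show that $X_n$ eventually shares a prefix of length greater than $|X_n|/2$ with the limit word.

\item {\em Hyperbolic groups.} Is every non-elementary hyperbolic group non-AR? Our method needs a nontrivial action on the line by increasing maps, and a group generated by torsion elements has none.

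\item {\em Are symmetric Liouville walks on finitely generated groups AR?} Walks with generating support on abelian groups are Liouville (see e.g.\ \cite{KV}), so by Theorem \ref{theorem.abelian} finite generation cannot be dropped from this question.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AABR} J. Alonso, Y. Antol\'in, J. Brum and C. Rivas. On the geometry of positive cones in finitely generated groups. arXiv:2001.10286.

\bibitem{BFT} I. Benjamini, H. Finucane and R. Tessera. Algebraically recurrent random walks on groups. {\em Electron. Commun. Probab.} 18 (2013), no. 28, 1--8. arXiv:1207.3727.

\bibitem{DKNP} B. Deroin, V. Kleptsyn, A. Navas and K. Parwani. Symmetric random walks on $\mathrm{Homeo}^+(\mathbf{R})$. {\em Ann. Probab.} 41 (2013), 2066--2089.

\bibitem{DNR} B. Deroin, A. Navas and C. Rivas. Groups, orders, and dynamics. arXiv:1408.5805.

\bibitem{DM} E. B. Dynkin and M. B. Malyutov. Random walk on groups with a finite number of generators. {\em Dokl. Akad. Nauk SSSR} 137 (1961), 1042--1045.

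\bibitem{FHTV} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi. Choquet--Deny groups and the infinite conjugacy class property. {\em Ann. of Math.} 190 (2019), 307--320.

\bibitem{HM} W. C. Holland and S. H. McCleary. Solvability of the word problem in free lattice-ordered groups. {\em Houston J. Math.} 5 (1979), 99--105.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. {\em Ann. Probab.} 11 (1983), 457--490.

\bibitem{Ke} H. Kesten. Symmetric random walks on groups. {\em Trans. Amer. Math. Soc.} 92 (1959), 336--354.

\bibitem{Ki} J. F. C. Kingman. The ergodic theory of subadditive stochastic processes. {\em J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

\bibitem{N} A. Navas. Groups, orders, and laws. arXiv:1405.0912.

\end{thebibliography}

\end{document}
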